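# A proof of unbounded Arnold diffusion in the quasi-integrable system of Guzzo, Lega and Froeschlé

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Arnold diffusion takes place in the analytic Hamiltonian in which Guzzo, Lega and Froeschlé observed it numerically. For every positive value of the perturbation parameter, and on all but finitely many of the resonances through the origin of the action plane, there are orbits which follow any sufficiently slow prescribed motion in the region of large actions. In particular the actions can tend to infinity like $\log t$, with an explicit and asymptotically optimal constant.

## 1. Introduction

A basic question about a quasi-integrable system is how far its actions can move. With three or more degrees of freedom the KAM tori do not confine them, and a drift remains possible along the resonances which form the Arnold web. We call this drift *unbounded* if the actions of some orbit tend to infinity.

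In 1964 Arnold [1] produced a drift of order one in an example with two independent small parameters. When the perturbation is a given analytic function times a single parameter, the effect is exponentially small [2] and much harder to establish. In 2003 and 2004 Guzzo, Lega and Froeschlé studied such a system numerically, namely the Hamiltonian (1) below. They observed diffusion along one resonance [3], and then over a macroscopic part of the web [4]. Its speed was later estimated by semi-analytic methods [5,6].

The available theorems do not cover this system.

- Diffusion is known for generic smooth perturbations of convex systems [7,8,9]. A recent preprint [10] treats residual sets of analytic systems on bounded action domains, excluding the time-periodic case. Such results do not decide the question for a given perturbation.
- Other analytic results concern specially constructed perturbations [11] or a priori unstable systems [12].
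- Mather [13] conjectured that unbounded drift is generic in time-periodic Lagrangian systems. On the two-torus it was proved for metrics with a hyperbolic closed geodesic and a transversal homoclinic [14,15], which excludes the flat metric of (1). For twist maps it is generic in the $C^{1,\alpha}$ topology of the potential [16].

In this paper we prove unbounded drift for the Hamiltonian (1) itself, for **all** positive values of its parameters, including those used in [4]. We also determine how fast the drift can be. To our knowledge, no macroscopic drift had been proved in this system at small perturbation. Each of our orbits travels along one resonance, at large actions; we do not prove the passage between resonances seen in [4].

The proof uses an adiabatic invariant, which is conserved with exponential accuracy [17]. We compute its change by continuation to complex time, in the tradition of Landau and Teller (see [18]) and of Lazutkin (see [19,20]). We then choose the itinerary of the orbit step by step so that the changes accumulate, as in [14,21]. The new point is that a passage near a saddle of the averaged system gives a change whose *phase* can be selected by the duration of the passage. This works at every frequency, so double resonances need no separate treatment.

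In section 2 we study the resonances and their separatrices. In section 3 we state the theorem, compute the change of the adiabatic invariant and construct the orbits.

## 2. Resonances of the quasi-integrable system

The Hamiltonian of [4] is
$$
H_\epsilon=\frac{I_1^2}{2}+\frac{I_2^2}{2}+I_3+\frac{\epsilon}{\cos\phi_1+\cos\phi_2+\cos\phi_3+3+c},\qquad c>0,\quad \epsilon>0. \tag{1}
$$
With $q=(\phi_1-\pi,\phi_2-\pi)$ and $t=\phi_3-\pi$, we have $I=(I_1,I_2)=\dot q$ and
$$
\ddot q=g(q,t):=-\epsilon\nabla f,\qquad f=1/D,\qquad D=3+c-\cos q_1-\cos q_2-\cos t .
$$
We put $\sigma=\operatorname{arccosh}(1+c)$ and $S=\sinh\sigma$, so that $f(0,t)$ has poles at $t=\pm i\sigma$.

Let $m\in\mathbb Z^2$ be primitive, and let $k$ be $m$ rotated by a right angle. We call *resonance $m$* the half-line $\mathbb R_+m$, on which $k\cdot I=0$. These half-lines are dense in the action plane. We write
$$
\ell=|m|,\qquad \nu=k/\ell,\qquad h=2\pi/\ell,\qquad \eta=\epsilon/\sqrt\ell,\qquad q=xm+y\nu .
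$$
The small parameter of the proof is $\eta$.

Far from the origin, $x$ is a fast angle. Averaging over it gives
$$
\ddot y=-\epsilon U_y(y,t),\qquad U=f_0(t)+2\sum_{j\ge1}f_{jk}(t)\cos j\ell y , \tag{2}
$$
where the $f_k(t)$ are the Fourier coefficients of $f$ in $q$. Each $f_k$ is a nonzero power series in $(3+c-\cos t)^{-1}$, with nonnegative coefficients and only powers larger than $|k|$. Hence it is positive, and it decreases with $|t|\le\pi$. We denote by $P$ the map of (2) from $t=-\pi$ to $t=\pi$, acting on $(a,b)=(y,\dot y)$.

### The averaged system in complex time

Here constants depend only on $c$, unless otherwise indicated. Let $\mathcal R$ be the rectangle $|\mathrm{Re}\,t|\le\pi$, $|\mathrm{Im}\,t|\le\sigma$ without the points $\pm i\sigma$. Put
$$
\rho=\sigma-|\mathrm{Im}\,t|+|\mathrm{Re}\,t|,\qquad w=\rho+\operatorname{dist}(\mathrm{Re}\,q,2\pi\mathbb Z^2)^2,\qquad \Delta(y)=\operatorname{dist}(\mathrm{Re}\,y,h\mathbb Z).
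$$
On $\mathcal R$ the function $1+c-\cos t$ has nonnegative real part and modulus at least $\rho/C$. Thus $|D|\ge w/C$ for real $q$. Adding an imaginary part to $q$ changes $D$ by $O(\sqrt w\,|\mathrm{Im}\,q|+|\mathrm{Im}\,q|^2)$. So there is $\kappa\in(0,1)$ such that
$$
|\partial_q^j\partial_t^lf|\le Cw^{-1-j/2-l}\quad(j+l\le3)\qquad\text{if }|\mathrm{Im}\,q|\le\kappa\sqrt w. \tag{3}
$$

For real $x$ we have $w\ge\rho+\Delta(y)^2$. The integral of $w^{-p}$, $p\geq 1$, over any unit segment is at most $C\rho^{1/2-p}$. It follows that
$$
|U_{yy}|\le C\rho^{-3/2},\qquad \epsilon|U_{yy}|\le C\eta\rho^{-7/4}\qquad\text{if }|\mathrm{Im}\,y|\le\kappa\max(\Delta(y),\sqrt\rho). \tag{4}
$$
Indeed, the first bound implies the second when $\rho\le h^2$. When $\rho>h^2$ the domain is a strip, and $U_{yy}$ has zero mean on its horizontal lines, so $|U_{yy}|\le h\sup|U_{yyy}|\le Ch\rho^{-2}$.

**Lemma 1.** *There are $b_0,b_1>0$ such that the following holds for small $\eta$ and real $(a,b)$.*

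*(i) If $|b|\le b_1$, the solution of (2) with data $(a,b)$ at $t=\pi$ extends along the side $\mathrm{Re}\,t=\pi$ of $\mathcal R$, with $|y-a|\le\kappa/2$.*

*(ii) Let $0<d<\sigma$. If $\eta$ and $|b|$ are small in terms of $c$ and $d$, the solution with data $(a,b)$ at $t=-\pi$ extends to the part $|\mathrm{Im}\,t|\le\sigma-d$ of $\mathcal R$, with $|y-a|\le\kappa\sqrt d/2$ and $|\dot y|\le1$.*

*(iii) If $(a,b)$ lies in $\mathcal K=\{0<a<h,\ |b|\le b_0\Delta(a)\}$, the solution with these data at $t=-\pi$ extends to $\mathcal R$, with*
$$
|y-a|\le\kappa\Delta(a)/4,\qquad |\dot y|\le C(1+\epsilon)\Delta(a)\rho^{-1/2}.
$$
*The limit $Y(a,b)=y(i\sigma)$ exists and $\mathrm{Re}\,Y^2\ge a^2/2$. As $a\to0$, it differs by $o(a)$ from the value given by the equation linearized at $y=0$.*

*Proof.* We use
$$
y(t)=a+b(t-t_0)-\epsilon\int_{t_0}^t(t-t')U_y\,dt'
$$
along straight segments, together with (4) and the vanishing of $U_y$ on $h\mathbb Z$. In (i) and (ii), $\rho$ is bounded below, so the force is $O(\eta)$.

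In (iii), on the segment from $-\pi$ to $t$ we have $\rho(t')\ge(\rho(t)+|t-t'|)/C$. While the claimed bound on $y$ holds, (4) applies and improves it to $C(b_0+\eta)\Delta(a)$. The bound therefore persists. The first inequality in (4) gives the bound on $\dot y$, and hence the existence of $Y$. The inequality $|Y-a|\le a/4$ gives $\mathrm{Re}\,Y^2\ge a^2/2$.

Finally, $[U_y(y,t')-U_{yy}(0,t')y]/a$ tends to zero pointwise and is $O(\rho^{-3/2})$. Dominated convergence in the integral equation gives the last statement. ∎

We choose the constants so that in (ii) and (iii) both $(a,b)$ and $P(a,b)$ lie in $\{|b|\le b_1/2\}$.

Let $\gamma^2\le C\eta$ be the maximum of $\epsilon|U_{yy}|$ for real arguments. Any function which is positive on $\mathbb R$ and obeys $|\ddot y|\le\gamma^2y$ satisfies $|\dot y|\le\gamma y$, since otherwise $\dot y/y$ would blow up in finite time. Applying this to $y$ and $h-y$, we get for solutions of (2)
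$$
0<y<h\ \text{ on }\mathbb R\quad\Longrightarrow\quad|\dot y|\le\gamma\Delta(y). \tag{5}
$$

Since $U_{yy}(0,t)<0$, the origin is a saddle of $P$. The linearized equation has an increasing solution $y_+>0$ with $y_+(0)=1$ and $y_+(t+2\pi)=\Lambda y_+(t)$, where $1<\Lambda\le e^{2\pi\gamma}$. The decaying solution is $y_+(-t)$.

Put $\beta=y_+(i\sigma)$. The linearized equation is real along the imaginary axis, so (4) gives
$$
\mathrm{Re}\,\beta=1+O(\eta),\qquad \mathrm{Im}\,\beta=\sigma\dot y_+(0)(1+O(\eta)).
$$
We fix $\eta_0=\eta_0(c)$ so that, for $\eta\le\eta_0$, Lemma 1 holds and
$$
\gamma\le b_0/2,\qquad \Lambda^2\le1.01,\qquad 0<\vartheta:=\arg\beta<\pi/4. \tag{6}
$$

### Splitting of the separatrices

Let $\mathcal M(\tau)$ be the minimum of
$$
\int_{\mathbb R}\Big(\tfrac12\dot y^2+\epsilon[U(0,t)-U(y,t)]\Big)dt
$$
over paths with $y(-\infty)=0$, $y(\tau)=h/2$ and $y(+\infty)=h$. We say that the resonance *splits* if $\mathcal M$ is not constant.

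The bracket is even about $0$ and about $h/2$, and it is bounded below by a positive multiple of $\Delta(y)^2$. The direct method and reflection give minimizers. They lie in $(0,h/2)$ before $\tau$ and in $(h/2,h)$ after $\tau$.

The function $\mathcal M$ is continuous in $(\tau,\epsilon)$ and periodic in $\tau$. It is *analytic in $(\tau,\epsilon)$ near every point where $\tau$ minimizes $\mathcal M$*. To see this, note that at such a point any two one-sided minimizers join into an unconstrained minimizer, which is a smooth solution. So they are unique. They are also nondegenerate: a decaying Jacobi field vanishing at $\tau$, extended by zero, is a null vector of a nonnegative second variation, hence a solution, hence zero. Minimizers for nearby parameters converge to them in $H^1$, and the Hessians are compact perturbations of positive definite operators. The analytic implicit function theorem now applies.

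**Lemma 2.** *(i) For each $m$, the values of $\epsilon$ for which the resonance does not split have no accumulation point in $(0,\infty)$.*

*(ii) For $\epsilon$ in a compact subset of $(0,\infty)$, all resonances with sufficiently large $\ell$ split.*

*Proof of (i).* By the analyticity just proved, the set of accumulation points is open, and it is also closed. As $\epsilon\to\infty$, rescaling time by $\sqrt\epsilon$ around $\tau$ gives
$$
\mathcal M(\tau)/\sqrt\epsilon\to\int_0^h\sqrt{2[U(0,\tau)-U(y,\tau)]}\,dy .
$$
This limit is larger at $\tau=0$ than at $\tau=\pi$. So the set of accumulation points is empty.

*Proof of (ii).* We pass to the semistandard map (see [19]) and adapt Ushiki's argument for entire maps [22]. The notation is local to this proof. Suppose that $\mathcal M$ is constant along a sequence with $\ell\to\infty$. The angle $\varphi=\ell y$ satisfies
$$
\ddot\varphi=\sum_{j\ge1}\alpha_j(t)\sin j\varphi,\qquad \alpha_j=2\epsilon\ell^2jf_{jk}.
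$$
Let $\langle\cdot\rangle$ denote the mean in $t$, and put $\lambda^2=\langle\alpha_1\rangle$. By analyticity of $f$, $\lambda\to0$.

*Step 1: the limit map.* In terms of modified Bessel functions,
$$
\langle f_k\rangle=\int_0^\infty e^{-(3+c)x}\,\mathsf I_{k_1}(x)\mathsf I_{k_2}(x)\mathsf I_0(x)\,dx .
$$
Uniformly in $n\in\mathbb Z$ and $x>0$ one has [23, Ch. 10]
$$
\mathsf I_n(x)\asymp(1+|n|+x)^{-1/2}\exp\big(\sqrt{n^2+x^2}-n\operatorname{arsinh}(n/x)\big).
$$
The total exponent is homogeneous of degree one in $(k,x)$. It is concave in $x$, with a nondegenerate maximum at $x\asymp|k|$. Laplace's method gives $\langle f_k\rangle\asymp|k|^{-1}e^{-\mu(k)}$, with $\mu$ homogeneous of degree one. Thus $\langle\alpha_j\rangle\asymp\ell e^{-j\mu(k)}$, and
$$
\langle\alpha_j\rangle\le(C\ell^{-1/2}\lambda^2)^j\qquad(j\ge2).
$$
Also $\alpha_1/\lambda^2$ tends to $2\pi$ times the Dirac mass at $t=0$, because $f_k$ contains only powers of $(3+c-\cos t)^{-1}$ larger than $\ell$.

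In the variable $u=\log\lambda^2-i\varphi$ the equation reads
$$
\ddot u=\tfrac12\sum_j\alpha_j\,(\lambda^{-2j}e^{ju}-\lambda^{2j}e^{-ju}).
$$
Hence $P$ converges, uniformly on compact sets of $(u,\dot u)\in\mathbb C^2$, to an entire automorphism $P_\infty$. It consists of free motion with a jump $\pi e^u$ of $\dot u$ at $t=0$.

*Step 2: the unstable manifold.* Let $p(t)$ be the periodic solution of $\ddot p=\alpha_1-\lambda^2$ with zero mean. It is even, and $p,\dot p=O(\lambda^2)$. Put
$$
\varphi=X+p\sin X,\qquad \dot\varphi=V+\dot p\sin X-pV\cos X .
$$
If $\chi=\lambda e^{|\mathrm{Im}X|/2}$ is small and $V=O(\chi)$, substitution gives
$$
\dot X=V+O(\chi^3),\qquad \dot V=\lambda^2\sin X+O(\alpha\chi^4),
$$
where $\alpha=1+\sum\alpha_j\lambda^{-2j}$ has bounded mean.

Set $E=V^2/2-\lambda^2(1-\cos X)$ and $X=4\arctan(ie^{\lambda z})$. For large constants $L,B$, consider
$$
\{-2L/\lambda<\mathrm{Re}\,z<10,\ |\mathrm{Im}\,z|<3\pi/(4\lambda)\}\setminus\{\mathrm{Re}\,z\ge-B,\ |\mathrm{Im}\,z|\le B\}.
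$$
Within distance one of this domain we have $\chi\asymp|dX/dz|\asymp1/|z|$. Near the branch $V=dX/dz$ of $E=0$ we therefore have
$$
\dot z=1+O(|E||z|^2+|z|^{-2}),\qquad \dot E=O(\alpha|z|^{-5}). \tag{7}
$$

In the variables $(X,V/\lambda)$, on a fixed complex neighbourhood of the origin, $P$ differs by $O(\lambda^3)$ from the time-$2\pi\lambda$ map of the pendulum. The graph transform contracts by a factor $1-\lambda/C$, so the two local unstable manifolds differ by $O(\lambda^2)$. Thus $E=O(\lambda^4)$ on the local unstable manifold of $P$.

Let $n=\lfloor L/(2\pi\lambda)\rfloor$. For $\zeta$ in the above domain with $\mathrm{Re}\,\zeta>-1/\lambda$, take the point of the local unstable manifold with $z=\zeta-2\pi n$. Call $\mathcal C_\ell(\zeta)$ its image under $P^n$.

As long as $z(t)$ stays within distance one of the horizontal motion with unit speed, (7) gives $E=O(|z|^{-4})$. It then gives a deviation $O(1/|z|)$ from that motion. For large $B$ these bounds persist. So $\mathcal C_\ell$ is holomorphic, and on it
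$$
z=\zeta+O(1/|\zeta|),\qquad E=O(|\zeta|^{-4}).
$$
Applying (7) to one period on the local manifold also gives $P\,\mathcal C_\ell(\zeta)=\mathcal C_\ell(\zeta+2\pi+O(\lambda^2))$.

*Step 3: two entire curves.* Since $e^{-iX}=\coth^2(\lambda z/2)$, on bounded sets of $\zeta$ we have
$$
u=\log(4/\zeta^2)+O(|\zeta|^{-2})+o(1),\qquad \dot u=O(1/|\zeta|).
$$
A subsequence of $\mathcal C_\ell$ converges to a nonconstant curve $\mathcal C$ with $P_\infty\mathcal C(\zeta)=\mathcal C(\zeta+2\pi)$. This relation extends $\mathcal C$ to an entire curve. Along every backward orbit on it, $\mathrm{Re}\,u\to-\infty$ and $\dot u\to0$.

The symmetry $(\varphi,\dot\varphi)\mapsto(2\pi-\bar\varphi,\overline{\dot\varphi})$ reverses $P$. It maps $z$ to $-\bar z$, and $(u,\dot u)$ to $(\bar u-2\pi i,-\overline{\dot u})$. It takes $\mathcal C_\ell$ to a piece $\mathcal C^*_\ell$ of the stable manifold of $\varphi=2\pi$. It takes $\mathcal C$ to an entire curve $\mathcal C^*$, on which $\mathrm{Re}\,u\to-\infty$ along every *forward* orbit.

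Both $\mathcal C_\ell$ and $\mathcal C^*_\ell$ are graphs over a neighbourhood, of fixed width, of the segment from $z=-i\pi/(2\lambda)$ to $z=-i(B+3)$. The first endpoint corresponds to $\varphi=\pi$. Since $\mathcal M$ is constant, the minimizers with $\tau$ near $\pi$ are heteroclinic solutions, and they give a continuum of points on both graphs. The graphs therefore coincide. In the limit, $\mathcal C$ and $\mathcal C^*$ have an open piece in common.

*Step 4: contradiction.* The germs of irreducible analytic curves in $\mathbb C^2$ form a Riemann surface, with the Puiseux parametrizations as charts. The curves $\mathcal C$ and $\mathcal C^*$ lift to the same connected component. By the uniformization and Picard theorems, the lift of $\mathcal C^*$ omits at most two points of this component. Hence all but at most two points of $\mathcal C$ lie on $\mathcal C^*$.

For real $\zeta<-B$, however, $\varphi$ is imaginary by symmetry, so $u$ and $\dot u$ are real. Since $\dot u$ tends to zero in the past and all its jumps are positive, $u$ increases along the forward orbit. These infinitely many points are not on $\mathcal C^*$. ∎

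**Lemma 3.** *If the resonance splits, there are arbitrarily small $\delta>0$ for which (2) has a transversal homoclinic solution $\Gamma$ with $0<y<h$ and, for some $A>0$,*
$$
y(t)\sim Ae^{\delta/2}y_+(t)\quad(t\to-\infty),\qquad y(t)\sim Ae^{-\delta/2}y_+(-t)\quad(t\to+\infty).
$$

*Proof.* We first recall a classical gluing argument (compare [24]). By Moser's theorem [25], near a saddle $P$ has the analytic normal form $(u,s)\mapsto(\Lambda(v)u,\,s/\Lambda(v))$, where $v=us$.

Take two analytic arcs in the quadrant $u,s>0$, ending on the positive $s$-axis and the positive $u$-axis respectively. By Puiseux expansion they have the forms $s=s(v)$ and $u=u(v)$, with $vs'(v)\to0$ and $vu'(v)\to0$. The $n$-th iterate of the first arc meets the second where
$$
v\Lambda(v)^n=s(v)u(v).
$$
For every large $n$ this has a root $v\asymp\Lambda^{-n}$. The ratio of the two sides has logarithmic derivative $(1+o(1))/v$ there, so the intersection is transversal.

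Now $\mathcal M$ is nonconstant and analytic near its minimum points, so these points are isolated. Near one of them, $2\mathcal M'(\tau)=\dot y(\tau+0)^2-\dot y(\tau-0)^2$ changes sign. Both velocities are positive, because $y\equiv h/2$ is a solution. So the unstable manifold of $0$ crosses the stable manifold of $h$.

We apply the gluing argument at the saddle $h$, on the side $y<h$, to half of the crossing arc and its time reversal. This gives transversal homoclinics $\Gamma^{(n)}$ to $0$, contained in $0<y<h$. They leave the origin like $A_ny_+(t)$, where the $A_n$ are distinct and tend to a positive limit.

Next we glue, at the saddle $0$, the solution $\Gamma^{(n)}$ to the time reversal of $\Gamma^{(n+1)}$. The two amplitudes of the resulting homoclinic have ratio $\Lambda^j(A_n/A_{n+1}+o(1))$. The integer $j$ changes by one when the passage is lengthened by one period. We take $j$ even and remove the factor $\Lambda^j$ by a time shift. If necessary we reverse time, so that $\delta>0$. ∎

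## 3. Unbounded Arnold diffusion: rigorous results

Let $C_0$ be a sufficiently large constant depending only on $c$. We call the resonance $m$ *diffusive* if there is $R$ with the following property. For every Lipschitz function $\omega:[0,\infty)\to[R,\infty)$ with
$$
|\dot\omega|\le e^{-\sigma\omega}/\omega, \tag{8}
$$
system (1) has an orbit such that
$$
|I(t)-\omega(t)m|\le C_0\sqrt\epsilon/|m|\qquad\text{for all }t\ge0. \tag{9}
$$

**Theorem.** *Let $c>0$ and $\sigma=\operatorname{arccosh}(1+c)$.*

*(a) For every $\epsilon>0$, all but finitely many resonances $m$ are diffusive.*

*(b) There is $\epsilon_0(c)>0$ such that every resonance $m$ is diffusive for all $\epsilon\in(0,\epsilon_0]$, except for a set of values which can accumulate only at $0$.*

*(c) For each $d\in(0,\sigma)$ there is $\delta_0(c,d)>0$ such that, if $\epsilon|m|^{-1/2}<\delta_0$, every orbit whose actions stay within $\delta_0$ of the resonance $m$ satisfies*
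$$
|I(t)|\le\frac{|m|}{\sigma-d}\log t+O(1)\qquad(t\to\infty).
$$

Taking $\dot\omega=e^{-\sigma\omega}/\omega$, we obtain on each diffusive resonance an orbit with
$$
|I(t)|=\frac{|m|}{\sigma}\,(\log t-\log\log t)+O(1).
$$
By (c), the coefficient is optimal among orbits satisfying (9), up to a factor tending to one as $\epsilon|m|^{-1/2}\to0$.

From now on $\eta\le\eta_0$, and constants may depend on $c,\epsilon,m$.

### The adiabatic invariant

Let $z=(\Omega,a,b)$ lie in a fixed small complex neighbourhood of the real set where $\Omega$ is large and $|b|\le b_1$. Let $\bar y$ be the averaged solution of Lemma 1(i), and put $\bar g=-\epsilon U_y\nu$. On the segment $t=\pi+is$, $|s|\le\sigma$, we look for
$$
Q(\psi,t)=\psi m+\bar y(t)\nu+\zeta(\psi,t),
$$
with $\zeta$ periodic in $\psi$, such that $\mathcal D^2Q=g(Q,t)$, where $\mathcal D=\Omega\partial_\psi+\partial_t$. Equivalently,
$$
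\mathcal D^2\zeta=g(Q,t)-\bar g(\bar y,t). \tag{10}
$$

We invert $\mathcal D$ on the $j$-th harmonic by the integral $\int_{t_j}^te^{-ij\Omega(t-t')}(\cdot)\,dt'$. Here $t_j=\pi+i\sigma$ for $j>0$, $t_j=\pi-i\sigma$ for $j<0$, and $t_0=\pi$. We use the norm
$$
\|\zeta\|=\sum_je^{|j|/L}\sup_se^{-L|s|}|\zeta_j(\pi+is)| .
$$
For $\mathrm{Re}\,\Omega\ge2L$ the inverse has norm at most $1/L$, and at most $2/\mathrm{Re}\,\Omega$ on functions of zero mean.

The right side of (10) has zero mean at $\zeta=0$. Expanding it in powers of $\zeta$ shows that it is Lipschitz on a small ball, with a constant independent of $L$. Fixing $L$ large, we obtain by contraction a solution with $\zeta=O(\Omega^{-2})$ and $\mathcal D\zeta=O(\Omega^{-1})$. It is holomorphic in $(\psi,z)$, and real for real data at $s=0$.

Put $\Phi_s(\psi,z)=(Q,\mathcal DQ)(\psi,\pi+is)$. By construction, for $s'$ near $s$,
$$
\text{the flow from }\pi+is\text{ to }\pi+is'\text{ maps }\Phi_s(\psi,z)\text{ to }\Phi_{s'}(\psi+i\Omega(s'-s),z). \tag{11}
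$$
We use $\Phi_0$ to define coordinates $(\theta,\Omega,a,b)$ on the section $t\equiv\pi$. In them the symplectic form is $\ell^2d\Omega\wedge d\theta+db\wedge da+O(\Omega^{-1})$.

First-order averaging and Cauchy's estimates show that the period map of (1) is
$$
(\theta',\Omega',a',b')=(\theta+2\pi\Omega,\ \Omega,\ P(a,b))+O(\Omega^{-1}), \tag{12}
$$
where the remainder is estimated in $C^1$. The adiabatic invariant is
$$
J(z)=\frac1{2\pi}\oint_{\Phi_0(\cdot,z)}I\cdot dq=\ell^2\Omega+O(\Omega^{-1}).
$$

**Lemma 4.** *Let $\Omega$ be large and real.*

*(i) For $(a,b)$ as in Lemma 1(ii), $J(z')-J(z)=O(e^{-(\sigma-d)\Omega})$.*

*(ii) Uniformly for $(a,b)\in\mathcal K$ with $a$ bounded away from $h$,*
$$
J(z')-J(z)=G(\Omega)\left[\mathrm{Im}\exp\Big(i(\theta+\pi\Omega)-\frac{\Omega Y(a,b)^2}{2S}\Big)+O\Big(\frac{\log\Omega}{\sqrt\Omega}\Big)\right],
$$
*where*
$$
G(\Omega)=\frac{2\epsilon}{\ell}\sqrt{\frac{2\pi}{S\Omega}}\;e^{-\sigma\Omega}.
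$$

*Proof.* Let $B$ be a large constant. In case (ii) we put $d=B/\Omega$, so that $\Omega d\ge B$ in both cases.

*Step 1: horizontal lines.* In this step $C$ is independent of $B$. Let $t=\tau+is$ with $|\tau|\le\pi$ and $|s|\le\sigma-d$. Put $\varrho=B/\Omega+|\tau|\le\rho(t)$. Consider the solution which starts at $\tau=-\pi$ from $\Phi_s(\psi,z)$, with $\psi$ real. Write it as
$$
q=q_0+\xi,\qquad q_0=x_0m+\bar y(t)\nu,\qquad x_0=\psi+\Omega(\tau+\pi),
$$
where $\bar y$ now has data $(a,b)$ at $t=-\pi$. Initially $\xi,\dot\xi=O(\Omega^{-1})$.

By Lemma 1, as long as $|\xi|\le\kappa\sqrt\varrho/4$, estimate (3) holds on the segment from $q_0$ to $q$. We may replace $w$ there by $\tilde w=\varrho+\operatorname{dist}(x_0,2\pi\ell^{-2}\mathbb Z)^2$. Call *turn* a time interval of length $2\pi/\Omega$. On a turn $\varrho$ varies by a bounded factor, and
$$
\int_{\rm turn}\tilde w^{-p}d\tau\le C\Omega^{-1}\varrho^{1/2-p}\qquad(p\ge1). \tag{13}
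$$

The integral of $g(q_0,t)-\bar g(\bar y,t)$ over a turn vanishes if $\bar y$ and $t$ are frozen. Since $|\dot{\bar y}|\le C\varrho^{-1/2}$, estimates (3) and (13) bound its true value by $C\Omega^{-2}\varrho^{-2}$. An incomplete turn contributes at most $C/(\Omega\varrho)$. So the primitive of this function is at most $C/(\Omega\varrho)$ for $\tau\le0$, and at most $C/B$ for $\tau\ge0$.

With $Z(\tau)=\Omega^{-1}\log\Omega+\max(\tau,0)/B$, it follows that
$$
|\xi(\tau)|\le CZ(\tau)+C\int_{-\pi}^\tau(\tau-\tau')\,\tilde w^{-2}|\xi|\,d\tau' .
$$
We have $(\tau-\tau')Z(\tau')\le(|\tau'|+BZ(0))Z(\tau)$. By (13), $\int(|\tau'|+BZ(0))\tilde w^{-2}d\tau'\le C$ for large $\Omega$. Gronwall's lemma gives
$$
|\xi|\le CZ,\qquad |\dot\xi|\le C/B. \tag{14}
$$
For $B$ large, and then $\Omega$ large, this improves the assumed bound on $\xi$. So (14) holds up to $\tau=\pi$. The endpoint is therefore $\Phi_s(\psi'_s,z'_s)$, with $(\psi'_s,z'_s)$ within $C/B$ of $(\psi+2\pi\Omega,\Omega,P(a,b))$. We now fix $B$.

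*Step 2: continuation in the phase.* For each $s$, the functions $\psi'_s$ and $z'_s$ are holomorphic in $\psi$ near the real axis. By (11) and the commutation of flows in complex time, the formulas
$$
z'(\theta)=z'_s(\theta+i\Omega s),\qquad \theta'(\theta)=\psi'_s(\theta+i\Omega s)-i\Omega'(\theta)s
$$
agree for nearby values of $s$. They continue the period map to the strip $|\mathrm{Im}\,\theta|\le(\sigma-d)\Omega$.

On this strip the periodic functions $z'-z$, $\theta'-\theta-2\pi\Omega$ and $J(z')-J(z)$ are bounded. Their $j$-th harmonics are thus $O(\mathcal E^{|j|})$, where $\mathcal E=e^{-(\sigma-d)\Omega}$.

*Step 3: the mean value.* Let $\hat z$ be the mean of $z'(\theta)$ over real $\theta$. By Poincaré's integral invariant, the image of the loop $\Phi_0(\cdot,z)$ has action $2\pi J(z)$. Join it to the loop $\Phi_0(\cdot,\hat z)$ by the cylinder
$$
(\theta,v)\mapsto\big(\theta'(\theta),\ \hat z+v(z'(\theta)-\hat z)\big),\qquad 0\le v\le1 .
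$$
On this cylinder the symplectic form has density $\ell^2(\Omega'-\hat\Omega)+O(\mathcal E/\Omega)$, and the first term integrates to zero. Stokes' theorem gives $J(z)-J(\hat z)=O(\mathcal E/\Omega)$.

The mean of $J(z')$ is $J(\hat z)+O(\mathcal E^2)$. So the mean of $J(z')-J(z)$ is $O(\mathcal E/\Omega)$. This proves (i).

*Step 4: the first harmonic.* In case (ii), take $s=\sigma-d$. The energy $\dot q\cdot\dot q/2+\epsilon f$ has derivative $\epsilon f_t$. At the two ends of the line it equals $\ell^2\Omega^2/2+O(1)$ and $\ell^2\Omega'^2/2+O(1)$.

Replacing $q$ by $q_0$ in the integral of $f_t$ costs at most $C\int\tilde w^{-5/2}Z\,d\tau=O(\log\Omega)$. Hence, on $\mathrm{Im}\,\theta=-\Omega s$,
$$
J(z')-J(z)=\frac\epsilon\Omega\Big[\int_{-\pi}^\pi f_t(q_0,t)\,d\tau+O(\log\Omega)\Big].
$$
The coefficient of $e^{i\theta}$ is therefore $\epsilon\Omega^{-1}e^{i\pi\Omega}\mathcal E\,[T+O(\log\Omega)]$, where
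$$
T=\frac1{2\pi}\int_{-\pi}^\pi\!\int_{-\pi}^\pi f_t(xm+\bar y\nu,t)\,e^{-ix}e^{i\Omega\tau}\,dx\,d\tau .
$$

The integrand is bounded unless $a$, $x$ and $\tau$ are all small. In that region Lemma 1 gives $\bar y-Y=O(a\sqrt\varrho)$. Put
$$
D_0=S(d+i\tau)+\tfrac12(\ell^2x^2+Y^2),\qquad\text{so that}\quad |D_0|\asymp\varrho+x^2+a^2 .
$$
Then $D=D_0+O(|D_0|^{3/2})$ and $D_t=iS+O(\varrho)$, which gives
$$
f_te^{-ix}=-iSD_0^{-2}+O(|D_0|^{-3/2}).
$$
The remainder contributes $O(\log\Omega)$. Extending the integral of the main term to $\mathbb R^2$ costs $O(1)$. For $\mathrm{Re}\,v>0$,
$$
\int_{\mathbb R}\frac{dx}{(v+\ell^2x^2/2)^2}=\frac{\pi v^{-3/2}}{\sqrt2\,\ell},\qquad \int_{\mathbb R}\frac{e^{i\Omega\tau}d\tau}{(v+i\tau)^{3/2}}=4\sqrt{\pi\Omega}\,e^{-v\Omega}.
$$
We conclude that
$$
T=-\frac i\ell\sqrt{\frac{2\pi\Omega}{S}}\;e^{-\Omega d-\Omega Y^2/(2S)}+O(\log\Omega).
$$
This also holds when $a$ is not small, since then $T$ and the main term are both bounded. Adding the conjugate harmonic and using Steps 2 and 3, we obtain (ii). ∎

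Part (c) of the theorem follows. For the orbits considered there, Lemma 4(i) shows that $\exp((\sigma-d)J/\ell^2)$ increases by a bounded amount in each period in which $\Omega$ is large.

### Construction of the diffusing orbits

We now prove that *a resonance which splits and has $\eta\le\eta_0$ is diffusive*. By Lemma 2 this gives (a), and also (b) with $\epsilon_0=\eta_0$.

*Choice of the homoclinic.* Put
$$
W_j=1+\cosh(\delta+2j\log\Lambda+2i\vartheta),\qquad K_*=\frac1{(1-\Lambda^{-2})\,\mathrm{Im}\,W_0}.
$$
Here $\mathrm{Im}\,W_0=\sinh\delta\,\sin2\vartheta>0$, so $K_*\to\infty$ as $\delta\to0$. By (6), $\mathrm{Re}(W_j-W_0)\ge|j|/C$ uniformly for small $\delta$. We can thus fix $\Gamma$ in Lemma 3 so that
$$
\sum_{j\ne0}e^{-K_*\mathrm{Re}(W_j-W_0)}\le\tfrac14. \tag{15}
$$
Let $\Gamma_n$ be its position and velocity at $t=2\pi n-\pi$. Constants may now depend on $\Gamma$, and $o(1)$ refers to $R\to\infty$.

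*Blocks and arcs.* The orbit is built from consecutive blocks. Let $\omega$ be the value of the prescribed function at the start of a block, and put $r=\omega^{-3/4}$. The block lasts $2N$ periods, with $N$ to be chosen so that
$$
K_N:=\omega A^2|\beta|^2\Lambda^{-2N}/S\in[K_*,9K_*]. \tag{16}
$$
In particular $N\asymp\log\omega$. During the block, $(a,b)$ will follow the sequence
$$
p_0=p_{2N}=\Gamma_0,\qquad p_n=\Gamma_n+\Gamma_{n-2N}\quad(0<n<2N).
$$
Since $|\Gamma_n||\Gamma_{n-2N}|=O(1/\omega)$, we have $P(p_n)=p_{n+1}+O(1/\omega)$.

The set $\{\Gamma_n\}\cup\{0\}$ is hyperbolic. In an adapted norm, its expansion factors are at least some $\lambda_*>1$, and its contraction factors are at most $1/\lambda_*$. We use affine coordinates $(u,s)$ centred at $p_n$, along the unit unstable and stable vectors at $\Gamma_n$ if $n\le N$, and at $\Gamma_{n-2N}$ otherwise. At the switch the two frames agree up to signs and an error $o(1)$.

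Call *arc* a graph $(\theta,\Omega,s)(u)$ over $|u|\le r$, with $|s|\le r$, which is $1$-Lipschitz for the norm $\max(|s|,\varkappa|\theta|+|\Omega|)$. Here $\varkappa>0$ is fixed so that $1+2\pi\varkappa<\lambda_*$.

By (12), in these coordinates the period map is the product of a shear in $(\theta,\Omega)$ and a diagonal hyperbolic map in $(u,s)$, up to a remainder. The shear has norm at most $1+2\pi\varkappa$. The remainder is $o(r)$ and has derivative $o(1)$. So the image of an arc at $p_n$ contains an arc at $p_{n+1}$, even if $r$ is replaced by $r(1+o(1))$.

Suppose that the block starts with an arc on which
$$
|J/\ell^2-\omega|\le4r. \tag{17}
$$
Let $\theta_*$ be the phase at its centre. For any $N$ satisfying (16), a subarc follows the whole block and ends as an arc at $\Gamma_0$. By (12), along all its orbits
$$
(a_n,b_n)=p_n+O(r),\qquad \Omega_n=\omega+O(r),\qquad \theta_n=\theta_*+2\pi\omega n+o(1).
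$$

*The change of $J$ in a block.* For $n=N+j$ we have $a_n\ge\omega^{-1/2}\Lambda^{|j|}/C$, which is much larger than $r$. By (5) and (6), the points $(a_n,b_n)$ lie in $\mathcal K$, away from $a=h$. So Lemma 4(ii) applies at every step.

For fixed $j$, Lemma 1(iii) gives
$$
Y(a_n,b_n)=A\Lambda^{-N}\big(e^{\delta/2}\Lambda^j\beta+e^{-\delta/2}\Lambda^{-j}\bar\beta+o(1)\big),
$$
that is, $\Omega_nY^2/(2S)=K_NW_j+o(1)$. For all $j$, the real part of $\Omega_nY^2/(2S)$ is at least $\Lambda^{2|j|}/C$, which controls the tails of the sum. The remainders of Lemma 4 add up to $O(\omega^{-1/2}\log^2\omega)=o(1)$. The total change of $J$ is therefore
$$
G(\omega)\,e^{-K_N\mathrm{Re}\,W_0}\Big[\mathrm{Im}\Big(e^{i\Theta_N}\sum_{j\in\mathbb Z}e^{2\pi i\omega j-K_N(W_j-W_0)}\Big)+o(1)\Big],
$$
where
$$
\Theta_N=\theta_*+\pi\omega+2\pi\omega N-K_N\,\mathrm{Im}\,W_0 .
$$
By (15), the bracket differs from $\sin\Theta_N$ by at most $1/4+o(1)$.

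*Choice of the phase.* We have $\Theta_{N+1}-\Theta_N=2\pi\omega+K_N/K_*$. Whatever the value of $\omega$, the interval $[1,9]$ contains a subinterval of length $\pi/3$ whose points $v$ satisfy
$$
2\pi\omega+v\in[\pi/3,\,2\pi/3]\pmod{2\pi}.
$$
Since $\Lambda^2\le1.01$, consecutive values of $K_N/K_*$ in $[1,9]$ differ by less than $0.1$. So at least seven consecutive values lie in that subinterval.

The corresponding phases $\Theta_N$ go round the whole circle in steps of at most $2\pi/3$. One of them has $\sin\Theta_N\ge1/2$, and another has $\sin\Theta_N\le-1/2$. Thus **we can choose $N$ so that $J$ changes with a prescribed sign, by an amount between $G(\omega)/C$ and $CG(\omega)$, along every orbit of the subarc.**

*Induction.* We shift the origin of time to the section, and start with the arc $\theta=0$, $\Omega=\omega(0)$, $s=0$. In each block we decrease $J$ if $J/\ell^2>\omega$ at the centre of the arc, and increase it otherwise.

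By (8), $\omega$ and $r$ change during a block by $O(\omega^{-1}e^{-\sigma\omega}\log\omega)=o(G(\omega))$. Along an arc, $J/\ell^2$ varies by at most $3r$. There are two cases.

- Where $|J/\ell^2-\omega|>3r$, this difference has the same sign as at the centre. Its modulus decreases by at least $G(\omega)/C$.
- Elsewhere its modulus ends below $3r+o(r)$.

So (17) holds at the start of the next block. The successive subarcs define nested nonempty compact subsets of the first arc, and a point of their intersection follows all the blocks.

Along its orbit, first-order averaging gives $\dot x=\omega(t)+o(1)$ and $|\dot y|\le\gamma h+o(1)$ at all times. Since $\gamma h\le C\sqrt\epsilon/\ell$ with $C$ depending only on $c$, inequality (9) holds for large $R$. The theorem is proved. ∎

### Mean squared distance

In [4], diffusion means linear growth of the mean squared distance over a chosen finite set of orbits. The theorem provides such sets, over arbitrarily large distances.

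Fix a diffusive resonance, an integer $n$ and $\omega_0\ge R+n$. Put $T=(\omega_0+n)e^{\sigma(\omega_0+n)}$. The $2^n$ piecewise linear functions which start at $\omega_0$, make $n$ steps $\pm1$ of duration $T$, and then stay constant, all satisfy (8). Averaging over the corresponding orbits, we get from (9)
$$
\big\langle|I(jT)-I(0)|^2\big\rangle=j|m|^2+O(\sqrt{j\epsilon}+\epsilon),\qquad 0\le j\le n .
$$

## 4. Conclusions

We have proved that the Hamiltonian (1) has unbounded Arnold diffusion for every $c>0$ and every $\epsilon>0$. No genericity assumption or second small parameter is needed. The drift occurs on a dense family of resonances, can follow any sufficiently slow motion, and crosses every double resonance on its way. Its speed is governed by the distance $\operatorname{arccosh}(1+c)$ of the poles of $f(0,t)$ from the real axis.

Part of the picture in [4] remains numerical. Our threshold $R$ is not explicit, so we make no claim about the actions of order one explored there. We do not prove the passage of a single orbit between resonances of different directions, and we do not treat the symplectic map of [4]. Finally, our orbits are selected ones, and the statistics of typical chaotic orbits remain open.
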